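# Brill-Noether loci of slope at most one: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective curve of genus $g\ge2$. For rank $n\geq2$ and degree $0\le d\le n$, Brambila-Paz, Grzegorczyk and Newstead determined which Brill-Noether loci of stable and semistable bundles on $X$ are non-empty. They showed that these loci are irreducible and, in the stable case, found their dimensions and singular sets. We give a short proof of all these results. One Quot scheme parametrises the bundles concerned, and one tangent space calculation shows that its general point is stable whenever the numerical conditions allow this.

## Introduction

Brill-Noether theory studies the bundles on a curve which have at least a prescribed number of sections. In higher rank, complete answers valid on every curve are rare. One range in which they are available is that of slopes between $0$ and $1$, settled by Brambila-Paz, Grzegorczyk and Newstead in [BGN]. Their theorem is the starting point of much later work, and the purpose of this note is to simplify its proof.

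Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field of characteristic $0$. Write $\mathcal M(n,d)$ and $\widetilde{\mathcal M}(n,d)$ for the moduli spaces of stable and of semistable bundles of rank $n$ and degree $d$. The points which can be represented by a bundle with at least $k$ independent sections form the *Brill-Noether loci*
$$\mathcal W^{k-1}_{n,d}\subset\mathcal M(n,d),\qquad \widetilde{\mathcal W}^{k-1}_{n,d}\subset\widetilde{\mathcal M}(n,d).$$
The first of these has expected dimension
$$\rho^{k-1}_{n,d}=n^2(g-1)+1-k\,(k-d+n(g-1)).$$

We assume throughout that $n\ge2$, $0\le d\le n$ and $k\ge1$. The inequality which governs non-emptiness is
$$n\le d+(n-k)g,\qquad\text{or equivalently}\qquad kg\le d+n(g-1).\tag{1}$$
The main results of [BGN] are the following.

**THEOREM A.** *Every non-empty $\mathcal W^{k-1}_{n,d}$ is an irreducible variety of dimension $\rho^{k-1}_{n,d}$ whose singular set is $\mathcal W^{k}_{n,d}$.*

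**THEOREM Ã.** *Every non-empty $\widetilde{\mathcal W}^{k-1}_{n,d}$ is irreducible.*

**THEOREM B.** *One has $\mathcal W^{k-1}_{n,d}\neq\emptyset$ precisely when $d>0$, inequality (1) holds and $(n,d,k)\ne(n,n,n)$.*

**THEOREM B̃.** *For $d=0$, one has $\widetilde{\mathcal W}^{k-1}_{n,d}\neq\emptyset$ precisely when $k\le n$. For $d>0$, this is so precisely when (1) holds.*

The hardest part is the existence of stable bundles. The proof in [BGN] counts the extensions $0\to\mathcal O^k\to E\to F\to0$ with $E$ not stable. It needs Clifford's theorem in higher rank, a bound for the number of moduli of non-stable bundles, a parameter count on a $3\times3$ diagram and the analysis of a system of inequalities. Slopes $0$ and $1$ then receive separate treatment.

Some cases of existence go back to Teixidor [Te], and Daskalopoulos and Wentworth [DW] proved Theorem B̃ analytically. Mercat [M] dealt with slopes between $1$ and $2$, and the subject has since been developed in terms of coherent systems [BG, BGMN, BGMMN1, BGMMN2]. The accounts in [M], [GT] and [BGMMN1] refer back to [BGN] for the existence of stable bundles with $d\le n$, and we know of no shorter published argument.

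We parametrise the bundles as elementary transformations of one fixed bundle $\mathcal O^k\oplus(L^{-1})^{\oplus(n-k)}$. This gives irreducibility at once, at both ends of the range as well as inside it. For existence, we take a quotient of least slope of a non-stable member of the family and compute the tangent space to the relative Quot scheme there. The bound (1), applied to the quotient *and to its kernel*, shows that this tangent space is too small for the general member to be non-stable. None of the four ingredients listed above is needed, and the argument includes slope $1$.

Several ideas are borrowed.

- Lemma 2.1, its use for smoothness, and the extension at the start of §4 are adapted from [BGN], where (1) is also applied to a destabilising quotient.
- The proof of Lemma 2.2 is the easy case of an argument of Mercat [M, Chapitre 2, A-2], who also works with quotients of least slope.
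- Our parameter space is a classical space of matrix divisors (see [BGL]).
- Estimating non-stable loci by tangent spaces to relative Quot schemes is the method of Drezet and Le Potier [DL]. See [GL] for a recent use of the same exact sequence in connection with Lange's conjecture.
- The number estimated in §5 is, up to sign, the number $C_{12}$ of [BGMN]. Its positivity in a different situation is used to prove irreducibility in [BGMMN2, §4].

Our contribution is to combine these ideas into a direct proof by means of Propositions 4.1 and 5.1. No result specific to small slopes is assumed.

Standard facts are collected in §1. The necessity of the conditions in Theorems B and B̃ is proved in §2, and Theorems A and Ã in §3. In §4 we reduce existence to an inequality, which is verified in §5.

## §1. Notation and standard facts

We write $\mathcal O^k$ for the trivial bundle of rank $k$, $K$ for the canonical bundle and $\mu(E)$ for the slope of $E$. A *subbundle* is a subsheaf with locally free quotient. Stability and semistability are open conditions in families. Since $\operatorname{Ext}^2$ vanishes on $X$, an injection of sheaves $B'\hookrightarrow B$ and a surjection $C\to C'$ induce a surjection
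$$\operatorname{Ext}^1(B,C)\longrightarrow\operatorname{Ext}^1(B',C').\tag{2}$$

The following facts hold for all slopes.

**1.1.** *Local equations* (see [ACGH, Chapters II and IV] and [GT, §2]). The space $\mathcal M(n,d)$ is smooth of dimension $n^2(g-1)+1$, with tangent space $\operatorname{Ext}^1(E,E)$ at $E$. On an étale neighbourhood $U$ of $E$, the cohomology of a universal family is computed by a matrix of functions. Splitting off an invertible block of maximal size leaves a morphism
$$\phi:U\to\operatorname{Hom}(H^0(E),H^1(E)),\qquad \phi(E)=0,$$
whose differential at $E$ is given by cup product. On $U$, the locus $\mathcal W^{k-1}_{n,d}$ is $\phi^{-1}(D_k)$, where $D_k$ is the variety of linear maps with kernel of dimension at least $k$. If $1\le k\le h^0(E)\le h^1(E)$, then $D_k$ has codimension $k(k-\chi(E))$ and singular set $D_{k+1}$.

**1.2.** *Elementary transformations* (see [BGL] and [HL, §2.2]). Let $A$ be a bundle of rank $n$ and degree at most $d$. By duality, the sheaf inclusions $A\subset E$, with $E$ a bundle of rank $n$ and degree $d$, are parametrised by the Quot scheme $Q$ of torsion quotients $T=A^*/E^*$ of $A^*$ of length $d-\deg A$. The bundles $E$ form a family over $Q$.

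The scheme $Q$ is smooth, because $\operatorname{Ext}^1(E^*,T)=0$. It is irreducible, because $E^*$ can be reached from $A^*$ in steps of colength one, each of which is the choice of a point of $X$ and of a hyperplane in the fibre there.

The tangent space to $Q$ is $H^0(T\otimes E)$. Up to sign, the Kodaira-Spencer map $\kappa$ of the family is the coboundary map of
$$0\to E^*\otimes E\to A^*\otimes E\to T\otimes E\to0.$$
Hence
$$\operatorname{im}\kappa=\ker\big(\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(A,E)\big).\tag{3}$$

**1.3.** *Quotients in a family* ([DL, §1], [HL, Proposition 2.2.7]). Given a family of bundles $E_s$ over a variety $S$, the quotients of the $E_s$ of fixed rank and degree form a scheme $R$, projective over $S$. If $r\in R$ corresponds to $0\to G\to E_s\to H\to0$, there is an exact sequence
$$0\to\operatorname{Hom}(G,H)\to T_rR\to T_sS\xrightarrow{\ \omega\ }\operatorname{Ext}^1(G,H).\tag{4}$$
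Here $\omega$ is, up to sign, the Kodaira-Spencer map followed by the natural map $\operatorname{Ext}^1(E_s,E_s)\to\operatorname{Ext}^1(G,H)$.

## §2. Emptiness

We begin with two lemmas. They give the necessary conditions here, and will give existence in §5.

**Lemma 2.1.** *If $E$ is semistable and $\mu(E)\le1$, then the evaluation map $H^0(E)\otimes\mathcal O\to E$ is an injection of sheaves.*

*Proof.* A non-zero section vanishing at $x$ gives a non-zero map $\mathcal O(x)\to E$. This forces $\mu(E)=1$ and makes $\mathcal O(x)$ a Jordan-Hölder factor of $E$. The bundles $\mathcal O(x)$ are pairwise non-isomorphic, so this happens for only finitely many $x$. At every other point the evaluation map is injective on fibres. ◇

**Lemma 2.2.** *If a bundle $E$ has a subsheaf $\mathcal O^a$ and $h^0(E^*)=0$, then*
$$ag\le\deg E+(g-1)\operatorname{rk}E.$$

*Proof.* Since $K^{\oplus a}\subset E\otimes K$, we have $ag\le h^0(E\otimes K)$. Now $h^1(E\otimes K)=h^0(E^*)=0$, so Riemann-Roch gives the result. ◇

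**Theorem 2.3.** *The conditions in Theorems B and B̃ are necessary.*

*Proof.* Let $E$ be semistable of rank $n$ and degree $d$, with $h^0(E)\ge k$. By Lemma 2.1, $\mathcal O^k\subset E$, so $k\le n$. If $d>0$, then $h^0(E^*)=0$, and Lemma 2.2 gives (1).

If $d=0$, the subsheaf $\mathcal O$ shows that $E$ is not stable. If $d=k=n$, the map $\mathcal O^n\to E$ is not an isomorphism, so some non-zero section vanishes at a point $x$. The subsheaf $\mathcal O(x)$ then shows that $E$ is not stable. ◇

## §3. Irreducibility and singularities

By Lemma 2.1 we may suppose that $k\le n$. Choose a line bundle $L$ of degree at least $2g$, put
$$A=\mathcal O^k\oplus(L^{-1})^{\oplus(n-k)},$$
and let $Q$ be the smooth irreducible variety of 1.2. Every bundle in this family has at least $k$ independent sections.

**Lemma 3.1.** *Let $E$ have rank $n$ and degree $d$, with $E\otimes L$ generated by its sections. Then every injection $\mathcal O^k\to E$ extends to an injection $A\to E$, and so comes from a point of $Q$.*

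*Proof.* Take a point at which $\mathcal O^k\to E$ is injective on fibres. Choose $n-k$ maps $L^{-1}\to E$ whose values there complete a basis of the fibre of $E$. ◇

**Theorem 3.2.** *Theorems A and Ã are true.*

*Proof.* If $E$ is semistable of rank $n$ and degree $d$, then $E\otimes L$ is semistable of slope greater than $2g-1$, so it is generated by its sections. By Lemmas 2.1 and 3.1, the open subset of $Q$ on which the bundle is semistable maps onto $\widetilde{\mathcal W}^{k-1}_{n,d}$. Likewise the open subset on which it is stable maps onto $\mathcal W^{k-1}_{n,d}$. Each locus is therefore irreducible or empty.

Now let $E\in\mathcal W^{k-1}_{n,d}$, and note that $h^1(E)-h^0(E)=n(g-1)-d\ge0$. The differential at $E$ of the morphism $\phi$ of 1.1 is the map
$$\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(H^0(E)\otimes\mathcal O,E)$$
induced by evaluation. It is surjective by Lemma 2.1 and (2), so $\phi$ is smooth at $E$. Hence $\mathcal W^{k-1}_{n,d}$ is reduced of dimension $\rho^{k-1}_{n,d}$ at $E$. It is singular there exactly when $0\in D_{k+1}$, that is, when $h^0(E)\ge k+1$. ◇

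## §4. Reduction of non-emptiness to an inequality

In this section we suppose that $d>0$, that $k<n$ and that (1) holds. Call an inclusion $\mathcal O^k\subset E$ *admissible* if $E$ is a bundle of rank $n$ and degree $d$, $\mathcal O^k$ is a subbundle, and $h^0(E^*)=0$.

Admissible inclusions exist. Indeed, let $F$ be semistable of rank $n-k$ and degree $d$. Then $h^0(F^*)=0$, and so, by (1),
$$h^1(F^*)=d+(n-k)(g-1)\ge k.$$
Choose $k$ independent classes in $H^1(F^*)$, and let
$$0\to\mathcal O^k\to E_0\to F\to0$$
be the extension they define. The coboundary map $H^0(\mathcal O^k)\to H^1(F^*)$ of the dual sequence is injective, so $h^0(E_0^*)=0$.

**Proposition 4.1.** *Suppose that, for every admissible $\mathcal O^k\subset E$ with $E$ not stable, there is an exact sequence of non-zero bundles $0\to G\to E\to H\to0$ such that $\mu(H)\le1$, $G\cap\mathcal O^k\cong\mathcal O^a$ for some $a\geq0$, and*
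$$\chi(G^*\otimes H)+a\,h^1(H)<0.\tag{5}$$
*Then $\mathcal W^{k-1}_{n,d}\ne\emptyset$.*

*Proof.* In §3, take $\deg L$ so large that $E_0\otimes L$ is generated by its sections and $H^1(E_0\otimes L)=0$. Let $S\subset Q$ be the open set on which $\mathcal O^k\subset E$ is admissible and $H^1(E\otimes L)=0$. It is non-empty by Lemma 3.1.

At a point of $S$ we have $\operatorname{Ext}^1(A,E)=\operatorname{Ext}^1(\mathcal O^k,E)$. So (3) says that
$$\operatorname{im}\kappa=\operatorname{im}\big(\operatorname{Ext}^1(E/\mathcal O^k,E)\to\operatorname{Ext}^1(E,E)\big).$$

Consider a point of $S$ at which $E$ is not stable. The sequence in the hypothesis defines a point $r$ of a relative Quot scheme $R$ over $S$. We have a commutative square
$$\begin{array}{ccc}
\operatorname{Ext}^1(E/\mathcal O^k,E)&\longrightarrow&\operatorname{Ext}^1(E,E)\\
\downarrow&&\downarrow\\
\operatorname{Ext}^1(G/\mathcal O^a,H)&\longrightarrow&\operatorname{Ext}^1(G,H).
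\end{array}$$
Since $G/\mathcal O^a$ injects into $E/\mathcal O^k$, the left arrow is surjective by (2). The map $\omega$ of (4) therefore has the same image as the bottom arrow, whose cokernel is $\operatorname{Ext}^1(\mathcal O^a,H)=H^1(H)^{\oplus a}$. As $S$ is smooth, (4) and (5) give
$$\dim T_rR=\dim S+\chi(G^*\otimes H)+a\,h^1(H)<\dim S.$$
Thus every non-stable point of $S$ lies in the image of an irreducible component, of dimension less than $\dim S$, of some $R$.

Only finitely many schemes $R$ occur. Indeed $\operatorname{rk}H<n$ and $\mu(H)\le1$, while $H^1(H\otimes L)=0$ gives $\mu(H)\ge g-1-\deg L$. So these images cannot cover $S$, and some point of $S$ gives a stable bundle with at least $k$ independent sections. ◇

## §5. Verification of the inequality

It remains to check the hypothesis of Proposition 4.1.

**Proposition 5.1.** *Let $0<d\le n$, and let $\mathcal O^k\subset E$ be admissible with $E$ not stable. Among the non-zero quotient bundles of $E$ of least slope, let $H$ be one of least rank, and let $G$ be the kernel. Then $G\neq0$, $\mu(H)\le1$, $G\cap\mathcal O^k\cong\mathcal O^a$ for some $a\geq0$, and (5) holds.*

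*Proof.* The bundle $H$ is stable by its choice, so $G\ne0$. Put $\mu_1=\mu(G)$ and $\mu_2=\mu(H)$. From $\mu_2\le\mu(E)\le\mu_1$ we get
$$\mu_1>0,\qquad\mu_2\le1,\qquad\delta:=\mu_1-\mu_2\ge0.$$

The map $\mathcal O^k\to H$ is a constant map $\mathcal O^k\to H^0(H)\otimes\mathcal O$ followed by evaluation, which is injective by Lemma 2.1. Its kernel $G\cap\mathcal O^k$ is therefore a direct summand $\mathcal O^a$ of $\mathcal O^k$. In particular $\mathcal O^a$ is a subbundle of $E$, and hence of $G$. Since $\deg G>0$, it follows that $a<\operatorname{rk}G$. Put
$$\lambda_1=\frac{a}{\operatorname{rk}G}<1,\qquad\lambda_2=\frac{h^0(H)}{\operatorname{rk}H}.$$
By Riemann-Roch, (5) divided by $\operatorname{rk}G\cdot\operatorname{rk}H$ reads
$$\lambda_1\,(\lambda_2-\mu_2+g-1)<g-1+\delta.\tag{6}$$

If $\lambda_2=0$, the left side is at most $g-1-\mu_2$, and (6) follows from $\mu_1>0$.

Suppose that $\lambda_2>0$. We have $h^0(H^*)\le h^0(E^*)=0$, so $H\not\cong\mathcal O$. As $H$ is stable and has a non-zero section, $\mu_2>0$. This implies that $h^0(G^*)=0$. For if $G'$ were the kernel of a non-zero map $G\to\mathcal O$, the bundle $E/G'$ would have rank $\operatorname{rk}H+1$ and degree at most $\deg H$, and hence slope less than $\mu_2$.

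Lemma 2.2 now applies both to $\mathcal O^a\subset G$ and to $H^0(H)\otimes\mathcal O\subset H$. It gives $\lambda_i\le1+(\mu_i-1)/g$ for $i=1,2$. In terms of $u=(1-\mu_2)/g\ge0$, these two bounds are
$$\lambda_1+u\le1+\frac\delta g,\qquad\lambda_2-\mu_2+g-1\le(g-1)(1+u).$$
Therefore
$$\lambda_1(\lambda_2-\mu_2+g-1)\ \le\ (g-1)(\lambda_1+\lambda_1u)\ <\ (g-1)\Big(1+\frac\delta g\Big)\ \le\ g-1+\delta.$$
The middle inequality is strict because $\lambda_1u<u$ when $u>0$, and $\lambda_1<1$ when $u=0$. This proves (6). ◇

**Theorem 5.2.** *Theorems B and B̃ are true.*

*Proof.* Necessity is Theorem 2.3. If $d>0$, $k<n$ and (1) holds, Propositions 4.1 and 5.1 give a stable bundle with at least $k$ independent sections. If (1) holds with $k\ge n$, then $d\le n$ forces $d=k=n$. This proves Theorem B.

For Theorem B̃ only two cases are left. When $d=k=n$, take $\mathcal O(x)^{\oplus n}$ for any $x\in X$. When $d=0$ and $k\le n$, take $\mathcal O^n$. ◇
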